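\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}

\title{On maximum likelihood estimation in polynomial time\\ for high-dimensional diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate likelihoods for discretely observed diffusions have mostly been justified in fixed dimension, and often only for a sampling interval that shrinks with the sample size. We consider $d$ interacting diffusions on an arbitrary network of bounded degree. The drift need not be a gradient, and the volatility of each component may depend on the states of other components. We show that there is a threshold $\Delta>0$, independent of $d$ and of the required accuracy, with the following property. For every sampling interval $\delta\le\Delta$, the transition density can be approximated within $\eta$ in total variation by a density that is evaluated in time polynomial in $d$ and $1/\eta$. For a parameter of fixed dimension, this gives a polynomial time estimator that is asymptotically equivalent to the full maximum likelihood estimator whenever the exact likelihood is regular. No condition links $n$, $\delta$ and $d$. The approximation expands the density in the interactions instead of in powers of $\delta$, and sums the expansion by linear programming. Total variation cannot be replaced by a uniform relative error, since that problem is NP-hard for every $\delta>0$.
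\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62M05; secondary 62F12, 60J60, 68W25.

\noindent\textit{Key words and phrases.} Cluster expansion, curse of dimensionality, discrete time observation, irreducible diffusion, maximum likelihood estimation.

\section{Introduction}\label{s1}

Systems of interacting diffusions are used to model panels of asset prices and volatilities, networks of neurons and oscillators, and spatially distributed populations. The data are typically $n$ snapshots of the whole system, taken $\delta$ units of time apart. The likelihood is then a product of transition densities. These have no closed form outside a few special models, so the full maximum likelihood estimator (MLE) has to be approximated.

One approach is to expand the density for small $\delta$. It was developed by A\"{\i}t-Sahalia (2002, 2008), Li (2013) and Yang, Chen and Wan (2019). Chang and Chen (2011) asked how many terms $J$ are needed for the resulting approximate MLE (AMLE) to be as good as the full MLE. For scalar diffusions they found two regimes. For a small fixed $\delta$ it suffices that $n\delta^{2J+2}\to0$, under a summability assumption on the coefficients of the expansion. For a fixed $J\ge2$ it suffices that $n\delta^3\to\infty$ and $n\delta^{2J+1}\to0$. Conditions of the second kind also govern the contrasts of Kessler (1997) and Uchida and Yoshida (2012). Nguyen (2026) established the asymptotic theory of the full MLE for multivariate diffusions, and its equivalence to expansion-based estimators, when the dimension is fixed and $\delta$ decays polynomially in $n$.

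Another approach is to integrate out the unobserved path by Monte Carlo; see Pedersen (1995), Durham and Gallant (2002), Delyon and Hu (2006), Beskos, Papaspiliopoulos and Roberts (2009) and Schauer, van der Meulen and van Zanten (2017). Exact samplers for multivariate diffusions and their bridges are given by Blanchet, Jin and Liu (2026). Monte Carlo allows $\delta$ to be fixed, but importance sampling deteriorates with the dimension. Already for $d$ independent components, the relative second moment of a product weight grows exponentially in $d$ unless the proposal is exact. Rebeschini and van Handel (2015) discuss the same obstacle in filtering. Convexity of the bridge measure is an alternative tool for gradient drifts with constant volatility; see Conforti (2018). It has no evident counterpart for irreducible diffusions, which are those that cannot be transformed to unit volatility.

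This leaves open the multivariate form of the question of Chang and Chen: can the accuracy of the full MLE be reached at a fixed sampling interval, at a cost that is polynomial in both the sample size and the dimension? We give a positive answer for uniformly elliptic diffusions on networks of bounded degree, provided $\delta$ is below a constant. Our main result, Theorem~\ref{t1}, is a polynomial time approximation of the transition density in total variation. The constant depends only on local bounds for the coefficients. It does not shrink with the dimension, the sample size or the accuracy. Reversibility, reducibility, convexity and analyticity are not required. To our knowledge, no polynomial bound was previously available for irreducible diffusions at a fixed sampling interval.

There are two difficulties. First, when volatilities interact, the law of the path is singular with respect to the law of independent components, so Girsanov's theorem is unavailable. That theorem underlies the short-time cluster expansions of Dereudre and R{\oe}lly (2005) and Redig, R{\oe}lly and Ruszel (2010). We replace it by one energy estimate for a triangular system of forward equations. The estimate combines weights in the manner of Davies (1987) with Sobolev spaces of mixed smoothness, whose usefulness for many-body equations was shown by Yserentant (2004).

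Second, at a fixed $\delta$ a large network always contains components that make large moves. Near them the terms of the expansion are not small relative to the density. Algorithms based on convergent cluster expansions [Barvinok (2016), Patel and Regts (2017), Helmuth, Perkins and Regts (2020); see Wild and Alhambra (2023) for short-time quantum dynamics] need smallness everywhere, and so do not apply. We use only bounds that hold on average over the data, and we recover each conditional density from a linear program. Certifying marginals by linear programming is an idea of Moitra (2019). Our analysis of the program compares two solutions, in the spirit of the disagreement argument of van den Berg (1993), but it works with signed weights and needs no coupling.

Section~\ref{s2} defines the approximation, and Section~\ref{s3} states four propositions about it. Section~\ref{s4} gives its accuracy and cost, together with the hardness result. Section~\ref{s5} treats the resulting estimator, and Section~\ref{s6} describes the limits of the results. Conditions and proofs are in the Appendix.

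\section{Transition density approximation}\label{s2}

Let $V=\{1,\dots,d\}$ be a set of nodes, each with a state in $\R^q$. We consider
\begin{equation}\label{model}
dX_{v,t}=\mu_v(X_t;\theta)\,dt+\sigma_v(X_t;\theta)\,dB_{v,t},\qquad v\in V,
\end{equation}
where the $B_v$ are independent $q$-dimensional Brownian motions. The coefficients $\mu_v$ and $\sigma_v$ depend only on the states of the nodes in a set $N(v)$ that contains $v$. Condition (A.1) bounds the size and the overlap of these sets by $k$. Condition (A.2) bounds the ellipticity and finitely many derivatives of the coefficients by $K$. The drift may grow linearly. Throughout, $c$ and $C$ denote positive constants that depend only on $(q,k,K)$.

For $T\subset V$ write $N(T)=\bigcup_{v\in T}N(v)$ and $y_T=(y_v)_{v\in T}$. Two distinct nodes $u,v$ are \emph{neighbors} if $N(u)\cap N(v)\ne\emptyset$. Each node has at most $D=k^2$ neighbors, and connectedness and distance refer to this graph. We count as one operation an arithmetic operation, an elementary function, a uniform or normal random number, or an evaluation of one $\mu_v$ or $\sigma_v$.

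\subsection{Expansion in the interactions}

Fix $\theta$, a starting point $x_0$ and $\delta\le1$. Let $f_X(x|x_0,\delta;\theta)$ be the transition density. Let $m(t)$, $0\le t\le1$, be the Euler polygon for $\dot m=\delta\mu(m)$, $m(0)=x_0$, with
\[
n_0=\lceil C_0(1+|\mu(x_0)|_\infty)\rceil
\]
equal steps. Since $\mu$ is Lipschitz, $C_0=C_0(q,k,K)$ can be chosen so that no coordinate moves by more than $\delta^{1/2}$ in one step. Let $\bar m(t)$ be the last vertex of the polygon reached by time $t$. The standardized process $Y_t=\delta^{-1/2}\{X_{\delta t}-m(t)\}$ starts at $0$ and satisfies
\begin{equation}\label{scaled}
dY_{v,t}=\beta_v(t,Y_t)\,dt+s_v(t,Y_t)\,dW_{v,t},
\end{equation}
where
\[
\beta_v(t,y)=\delta^{1/2}\{\mu_v(m(t)+\delta^{1/2}y)-\mu_v(\bar m(t))\},\qquad
s_v(t,y)=\sigma_v(m(t)+\delta^{1/2}y).
\]

For $S\subset V$, define \emph{system $S$} as follows. The nodes in $S$ obey \eqref{scaled}, and every other node obeys $dY_{v,t}=\sigma_v(\bar m(t))\,dW_{v,t}$. A node of the second kind has an explicit Gaussian density $\phi_v$ at time $1$, and we write $\phi_A=\prod_{v\in A}\phi_v$. Let $f^S$ be the density of $Y_1$ in system $S$, and let $f^S_A$ be its marginal on the nodes in $A$. Then
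\[
f_X(x|x_0,\delta;\theta)=\delta^{-qd/2}f^V\big(\delta^{-1/2}\{x-m(1)\}\big).
\]
By inclusion and exclusion,
\begin{equation}\label{mobius}
f^S=\sum_{T\subset S}u_T,\qquad u_T=\sum_{S\subset T}(-1)^{|T\setminus S|}f^S .
\end{equation}
The function $u_T$ is the product of $\phi_{V\setminus N(T)}$ and a function of $y_{N(T)}$. When we take norms of $u_T$ we mean this second factor.

We shall see that $u_T$ is exponentially small in $|T|$. Even so, the sum for $f^V$ cannot be truncated at a small $|T|$, because the number of terms is exponential in $d$. We work instead with the conditional densities of one node given the preceding ones.

\subsection{A linear program for the conditional densities}

Fix $j\in V$ and let $O=\{1,\dots,j-1\}$. Our target is $f(y_j|y_O)=f^V_{O\cup\{j\}}/f^V_O$. Put
\[
Z^0(S)=\frac{f^S_O(y_O)}{\phi_O(y_O)},\qquad
Z^1(S)=\frac{f^S_{O\cup\{j\}}(y_O,y_j)}{\phi_O(y_O)},\qquad
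w^e(T)=\sum_{S\subset T}(-1)^{|T\setminus S|}Z^e(S),
\]
for $e=0,1$. The weight $w^e(T)$ involves only the nodes in $N(T)\cup\{j\}$.

Let $U_0=\{v:j\in N(v)\}$, which is connected and has at most $k$ elements. For an integer $J\ge k$, let $\cU$ be the family of connected sets $U\supset U_0$ with $|U|\le J$. For $T\subset U\in\cU$ define
\begin{equation}\label{rho}
\rho^e(T,U)=\frac1{Z^0(V)}\sum_{T'\subset V\setminus U}w^e(T\cup T').
\end{equation}
Then $f(y_j|y_O)=\sum_{T\subset U_0}\rho^1(T,U_0)$. The numbers $\rho^e(T,U)$ depend on the whole network, but they satisfy linear relations whose coefficients are local.

Given approximations $\hat w^e(T)$ and constants $B,\tau,\varepsilon$, consider the following constraints on unknowns $r^e(T,U)$, indexed by $e=0,1$ and $T\subset U\in\cU$:
\begin{enumerate}
\item[(L1)] $\sum_{T\subset U_0}r^0(T,U_0)=1$;
\item[(L2)] $r^e(T,U)=r^e(T,U\cup\{v\})+r^e(T\cup\{v\},U\cup\{v\})$ if $v\notin U$ and $U\cup\{v\}\in\cU$;
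\item[(L3)] $|r^e(T,U)-\hat w^e(T)\,r^0(\emptyset,U)|\le\tau$ if $U$ contains all neighbors of all nodes in $T$;
\item[(L4)] $|r^e(T,U)|\le B\varepsilon^{|T|}$.
\end{enumerate}
The \emph{value} of a solution is $\sum_{T\subset U_0}r^1(T,U_0)$.

For a required accuracy $\eta\in(0,1/2)$, let $\alpha=\eta/(C_1d)$, where $C_1$ is a large constant, and set
\begin{equation}\label{tuning}
\begin{gathered}
J=k+\lceil(q/2+3)\log_2(1/\alpha)\rceil,\qquad \varepsilon=2^{-(2D+5)D},\\
B=2^{(D+1)J}/\alpha,\qquad \tau=\alpha\,2^{-(D+4)J}.
\end{gathered}
\end{equation}
Divide the cube $Q=[-\alpha^{-1/2},\alpha^{-1/2}]^q$ into equal cells with side between $\alpha^{q+2}/2$ and $\alpha^{q+2}$. The density $\hat f(\cdot|y_O)$ is constructed in three steps.
\begin{enumerate}
\item Check that $|y_{N(U)\cap O}|^2\le C_2J$ for every $U\in\cU$, where $C_2$ is another large constant.
\item For each cell, take $y_j$ to be its center. Using Proposition~\ref{p2} below, compute rational numbers $\hat w^e(T)$ within $\tau/B$ of $w^e(T)$, with total failure probability at most $\alpha$. Find a solution of (L1)--(L4), and assign the positive part of its value to the cell.
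\item Normalize the resulting histogram to have integral one.
\end{enumerate}
If the check fails, a program is infeasible, or the histogram vanishes, let $\hat f(\cdot|y_O)$ be uniform on $Q$. Finally, with independent random numbers for different $j$, define
\[
\hat f_X(x|x_0,\delta;\theta)=\delta^{-qd/2}\prod_{j=1}^d\hat f(y_j|y_1,\dots,y_{j-1}),\qquad y=\delta^{-1/2}\{x-m(1)\}.
\]
For each realization of the random numbers, this is a probability density in $x$.

\section{Preliminaries}\label{s3}

The propositions in this section assume (A.1) and (A.2). For a function $g$ of $M$ real variables, let
\[
\|g\|_{\cH}=\Big\|\prod_{i=1}^M(1+\partial_i)g\Big\|_{L^2(\R^M)}.
\]
This is the norm of the $M$-fold tensor product of the Sobolev space $H^1(\R)$. It controls the supremum of $g$ with a constant that does not grow with $M$.

The first proposition says that each additional interaction in \eqref{mobius} costs a small factor.

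\begin{proposition}\label{p1}
There are constants $\lambda,\Delta_1,C>0$, depending only on $(q,k,K)$, such that for $\delta\le\Delta_1$ and every nonempty $T\subset V$,
\[
\big\|\exp(\lambda|y_{N(T)}|^2/2)\,u_T\big\|_{\cH}\le(C\delta^{1/4})^{|T|}.
\]
\end{proposition}

The same estimate makes systems of logarithmic size computable in polynomial time. The method is a randomized form of hyperbolic cross approximation; see D\~ung, Temlyakov and Ullrich (2018).

\begin{proposition}\label{p2}
Let $\delta\le\Delta_1$, $|S|\le J$ and $|A|\le kJ+1$. At any point, $f^S_A$ can be computed within $\tau'$, with probability at least $1-\alpha'$, in a number of operations that is polynomial in $e^J$, $1/\tau'$, $\log(1/\alpha')$ and $n_0$.
\end{proposition}

The next proposition shows that the true quantities \eqref{rho} solve the linear program for most data. We write $\|g\|_*$ for the sum of the supremum norm and the H\"older seminorm of order $1/2$ of $g$ as a function of $y_j$.

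\begin{proposition}\label{p3}
The numbers $\rho^e(T,U)$ satisfy {\rm(L1)} and {\rm(L2)}. They satisfy {\rm(L3)} with $\hat w=w$ and $\tau=0$. There is a constant $\Delta\in(0,\Delta_1]$, depending only on $(q,k,K)$, such that for $\delta\le\Delta$ and $y_O$ distributed according to $f^V_O$,
\begin{equation}\label{annealed}
\E\|\rho^e(T,U)\|_*\le C\varepsilon^{|T|}.
\end{equation}
\end{proposition}

The program may have many solutions, but their values are nearly equal. This statement is deterministic and assumes nothing about the size or sign of the weights.

\begin{proposition}\label{p4}
With the choices \eqref{tuning}, the values of any two solutions of {\rm(L1)--(L4)} differ by at most $C\alpha^{-2}2^{-J}$.
\end{proposition}

\section{Accuracy and cost}\label{s4}

We can now state the main result.

\begin{theorem}\label{t1}
Under conditions {\rm(A.1)} and {\rm(A.2)}, there are constants $\Delta>0$ and $C<\infty$, depending only on $(q,k,K)$, such that the following holds for all $d$, $x_0$, $\theta$, $\delta\in(0,\Delta]$ and $\eta\in(0,1/2)$. The random probability density $\hat f_X$ satisfies
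\begin{equation}\label{tv}
\E\int\big|\hat f_X(x|x_0,\delta;\theta)-f_X(x|x_0,\delta;\theta)\big|\,dx\le\eta,
\end{equation}
and its value at any $x$ is computed in at most $\{d(1+|\mu(x_0;\theta)|_\infty)/\eta\}^C$ operations.
\end{theorem}

The integer $J$ plays the role of the number of terms in an expansion, and it is of order $\log(d/\eta)$. The cost does not depend on $\delta$, so the theorem covers a fixed interval and an interval that tends to zero at any rate. By Markov's inequality, at a transition drawn from the model the relative error of $\hat f_X$ is at most $\eta^{1/2}$ with probability at least $1-\eta^{1/2}$.

It is natural to ask for a small relative error at every $x$. The next result shows that this is too much to ask, however small $\delta$ is.

\begin{theorem}\label{t2}
Fix any $\delta>0$. For models satisfying {\rm(A.1)} and {\rm(A.2)} with $q=1$, $k=4$, $\sigma_v\equiv1$ and a suitable absolute constant $K$, it is NP-hard to compute $\log f_X(x|0,\delta)$ within an additive error of $1$ at a given point $x$ with $|x|_\infty\le d^3$.
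\end{theorem}

\section{Asymptotic distribution}\label{s5}

Suppose that $X_0,X_\delta,\dots,X_{n\delta}$ are observed under $\theta_0$. Conditionally on $X_0$, the likelihood is
\[
L_n(\theta)=\prod_{t=1}^nf_X(X_{t\delta}|X_{(t-1)\delta},\delta;\theta).
\]
Let $\hat L_n(\theta)$ be the same product with $\hat f_X$ in place of $f_X$, using independent random numbers for different factors.

When $\theta\neq\theta_0$, the data may be very atypical for $\theta$, and $\hat L_n(\theta)$ may have a large relative error. This does no harm. Because $\hat f_X$ is a density, the error is still negligible compared with $L_n(\theta_0)$.

\begin{theorem}\label{t3}
Assume {\rm(A.1)} and {\rm(A.2)}, and let $\delta\le\Delta$. Let $\cG$ be any finite set of parameter values, let $\zeta\in(0,1/2)$, and take $\eta=\zeta^2/(n|\cG|)$.
\begin{enumerate}
\item[(a)] For every $\theta_0$, whether or not it belongs to $\cG$,
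\[
\Pp_{\theta_0}\Big\{\max_{\theta\in\cG}|\hat L_n(\theta)-L_n(\theta)|>\zeta L_n(\theta_0)\Big\}\le\zeta .
\]
\item[(b)] If $\theta_0$ is drawn from a prior on $\cG$, the expected $L^1$ distance between the posteriors based on $\hat L_n$ and on $L_n$ is at most $2\zeta^2$.
\end{enumerate}
The cost is polynomial in $n$, $d$, $|\cG|$, $1/\zeta$ and $\max_{t\le n,\,\theta\in\cG}|\mu(X_{t\delta};\theta)|_\infty$.
\end{theorem}

This theorem needs no stationarity, and no assumption on the way the coefficients depend on $\theta$.

Now let $n\to\infty$, and allow the network, $d$ and $\delta\in(0,\Delta]$ to vary with $n$ in any manner. Let $\hat\theta_n$ be the full MLE over a bounded set $\Theta\subset\R^p$. Condition (A.3) is a regularity condition on the exact likelihood. It involves normalizing matrices $H_n$ with $\|H_n\|\le(nd)^a$. Let $\cG_n\subset\Theta$ be an $(nd)^{-a-1}$-net of polynomial size, and take $\zeta=1/n$. The AMLE is
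\[
\tilde\theta_n=\arg\max_{\theta\in\cG_n}\hat L_n(\theta).
\]

\begin{theorem}\label{t4}
Under conditions {\rm(A.1)--(A.3)}, with probability tending to one, $\tilde\theta_n$ is computed in a number of operations that is polynomial in $n$ and $d$. Moreover,
\[
H_n(\tilde\theta_n-\hat\theta_n)\stackrel{p}{\to}0 .
\]
In particular, if $H_n(\hat\theta_n-\theta_0)$ is asymptotically standard normal, then so is $H_n(\tilde\theta_n-\theta_0)$.
\end{theorem}

In the usual ergodic setting $H_n=\{nI(\delta)\}^{1/2}$, where $I(\delta)$ is the Fisher information of one transition. Theorem~\ref{t4} then reaches the conclusion sought by Chang and Chen (2011), for irreducible diffusions of growing dimension. It has no condition of the form $n\delta^{2J+1}\to0$, and the summability needed at a fixed $\delta$ is proved instead of assumed.

\section{Discussion}\label{s6}

Our results concern the order of growth of the cost. We have not optimized $\Delta$ or the exponent in Theorem~\ref{t1}, and the values given by the proof are far from practical. We make no claim for $\delta>\Delta$.

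The model excludes dense interactions, noise that is correlated across nodes, and volatilities that degenerate or are unbounded. Theorems~\ref{t1} and~\ref{t3} allow a parameter of any dimension. Theorem~\ref{t4} maximizes over a net, and therefore needs $p$ to be fixed. It transfers the limit law of the full MLE to the AMLE, and does not itself establish that law.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{P.\arabic{equation}}

The following conditions are used. The first two are required for all $\theta$, with the same constants.

\medskip
\noindent(A.1) The functions $\mu_v$ and $\sigma_v$ depend on $x$ only through $x_{N(v)}$, where $v\in N(v)$ and $|N(v)|\le k$. Each node belongs to at most $k$ of the sets $N(v)$.

\medskip
\noindent(A.2) The matrices $\sigma_v$ are $q\times q$, with $\|\sigma_v\|\le K$ and $\sigma_v\sigma_v'\ge K^{-1}I_q$. The partial derivatives in $x$ of $\mu_v$ and $\sigma_v$ of orders $1,\dots,3qk+1$ are continuous and bounded by $K$.

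\medskip
\noindent(A.3) The set $\Theta\subset\R^p$ is fixed and bounded, it contains $\theta_0$, and a measurable MLE $\hat\theta_n$ exists. There are a constant $a$ and matrices $H_n$ with $\|H_n\|\le(nd)^a$ such that:
\begin{enumerate}
\item[(i)] for every random sequence $\theta_n\in\Theta$, we have $L_n(\theta_n)/L_n(\hat\theta_n)\stackrel p\to1$ if and only if $H_n(\theta_n-\hat\theta_n)\stackrel p\to0$;
\item[(ii)] $\max_{t\le n}\sup_{\theta\in\Theta}|\mu(X_{t\delta};\theta)|_\infty=O_p\{(nd)^a\}$.
\end{enumerate}

Part (i) holds when the exact log-likelihood has a well separated maximum and is locally quadratic on the scale $H_n^{-1}$. Part (ii) serves only to bound the running time.

We begin with three lemmas. Write $a_v=s_vs_v'$ and $a_v^0(t)=(\sigma_v\sigma_v')(\bar m(t))$.

\begin{lemma}\label{l1}
In every system $S$, for every $A\subset V$ and $t\le1$, we have $\E\exp(c|Y_{A,t}|^2)\le e^{C|A|}$. If $Y_0$ is bounded instead of zero, the expectation is bounded on $[0,1]$, with the same $c$.
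\end{lemma}

\begin{proof}
Let $\pi_u=\sum_{v\in A}(2D)^{-\mathrm{dist}(u,v)}$. Then $\pi_u\ge1$ on $A$, $\pi_u\le2$ and $\sum_u\pi_u\le2|A|$. Also $\pi_v\le2D\pi_u$ whenever $u$ and $v$ are neighbors.

Put $F_t=\sum_u\pi_u|Y_{u,t}|^2$. Since $|\beta_v|\le C(1+|y_{N(v)}|)$ and $s_v$ is bounded, the drift of $F_t$ is at most $C(F_t+|A|)$. The rate of its quadratic variation is at most $CF_t$. By It\^o's formula, for a large enough $C'$, the process $\exp(e^{-C't}F_t-C'|A|t)$ is a positive local supermartingale. Both claims follow, with $c=e^{-C'}$.
\end{proof}

\begin{lemma}\label{l2}
For $0\le t\le1$ let $\Lambda_t=\prod_{i=1}^M(1+t\partial_i)^2(1+\partial_i)^{-1}$. Let $h$ be a smooth function of at most $qk$ of the $M$ variables, whose derivatives of orders $1,\dots,3qk$ are bounded by $\kappa$. Then, as operators on $L^2$,
\[
\Lambda_th\Lambda_t^{-1}=h+E,\qquad\|E\|\le C\kappa,
\]
where $C$ does not depend on $M$.
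\end{lemma}

\begin{proof}
For $0\le s\le1$, the operator $R=(1+s\partial_i)^{-1}$ is a contraction on $L^2$, and it commutes with all factors of $\Lambda_t$. The product rule gives
\[
R^{-1}hR=h+s(\partial_ih)R,\qquad RhR^{-1}=h-sR(\partial_ih).
\]
Factors of $\Lambda_t$ in variables on which $h$ does not depend have no effect. So we apply these identities at most $3qk$ times. The result is $h$ plus at most $2^{3qk}$ terms. Each of them is a derivative of $h$ of order between $1$ and $3qk$, with contractions on either side.
\end{proof}

\begin{lemma}\label{l3}
For given $T$ and $t$, there are at most $2^{Dt}$ sets $\tilde T\supset T$ of size $t$ all of whose connected components meet $T$.
\end{lemma}

\begin{proof}
Start from $T$. Repeatedly take the smallest unexamined neighbor of the current set, and record whether it belongs to $\tilde T$. If it does, add it to the current set. This recovers $\tilde T$ from at most $Dt$ binary answers.
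\end{proof}

In particular, $|\cU|\le2^{DJ+1}$, and the linear program has at most $2^{(D+1)J+2}$ unknowns.

\begin{proof}[Proof of Proposition~\ref{p1}]
Denote the set in the statement by $T_*$, and let $A=N(T_*)$. In every system $S\subset T_*$, the nodes in $A$ evolve autonomously. We work on $\R^M$, where $M=q|A|\le qk|T_*|$. In this proof $f^S$ and $u_T$ are the corresponding functions on $\R^M$ at time $t\in[0,1]$.

\smallskip
\emph{Step 1: the equations.} Let $\gamma_v=\frac12\mathrm{div}_v\,a_v-\beta_v$, the divergence being taken row by row, and set
\[
\cV_vg=\nabla_v\cdot\{\tfrac12(a_v-a_v^0)\nabla_vg+\gamma_vg\}.
\]
By (A.2) and the choice of $m$,
\begin{equation}\label{small}
|a_v-a_v^0|+|\gamma_v|\le C\delta^{1/2}(1+|y_{N(v)}|),
\end{equation}
and the derivatives in $y$ of $a_v$ and $\gamma_v$ of orders $1,\dots,3qk$ are bounded by $C\delta^{1/2}$.

The forward equation of system $S$ is
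\[
\partial_tf^S=\sum_{v\in A}\tfrac12\nabla_v\cdot(a_v^0\nabla_vf^S)+\sum_{v\in S}\cV_vf^S.
\]
For $v\in T$ we have $\sum_{S\subset T,\,S\ni v}(-1)^{|T\setminus S|}f^S=u_T+u_{T\setminus\{v\}}$. Therefore, for $T\subset T_*$,
\begin{equation}\label{system}
\partial_tu_T=\sum_{v\in A}\nabla_v\cdot\big(\tfrac12a_v^T\nabla_vu_T+\gamma_v^Tu_T\big)+\sum_{v\in T}\cV_vu_{T\setminus\{v\}}.
\end{equation}
Here $(a_v^T,\gamma_v^T)$ equals $(a_v,\gamma_v)$ for $v\in T$, and $(a_v^0,0)$ otherwise. At time zero, $u_T=0$ for $T\neq\emptyset$.

To justify the calculations below, we first mollify $s_v$ and $\beta_v$ in $y$. We also replace the initial point mass by a product of smooth probability densities supported in $[-1,1]$. This changes the bounds above only by constant factors. By the Feynman--Kac representation of the forward equation, all spatial derivatives of $f^S$ are then bounded. Lemma~\ref{l1} shows that the integral of $f^S$ over the unit ball centered at $y$ is $O(e^{-c|y|^2})$, after $c$ is decreased. Interpolating on that ball shows that each derivative of $f^S$ is $O(e^{-c|y|^2/2})$. The implied constants may depend on $M$ and on the smoothing, but $c$ does not. We take $\lambda$ so small that $(k+1)\lambda<c/4$. All weighted functions below are then Schwartz functions.

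\smallskip
\emph{Step 2: the energy.} For $T\subset T_*$ and $u\in A$, let
\[
n_u(T)=1+\#\{v\in T_*\setminus T:u\in N(v)\},
\]
which lies between $1$ and $k+1$. With $\lambda_t=\lambda(2-t)$, define
\[
\omega_T=\exp\Big\{\frac{\lambda_t}2\sum_{u\in A}n_u(T)|y_u|^2\Big\},\qquad
g_T=\delta^{-|T|/4}\Lambda_t(\omega_Tu_T),\qquad
\mathcal E(t)=\sum_{T\subset T_*}\|g_T\|^2 .
\]
Norms and inner products are those of $L^2(\R^M)$.

By Lemma~\ref{l2}, $\Lambda_ty_v\Lambda_t^{-1}=y_v+E_v$ with $\|E_v\|\le C$. Conjugation by $\Lambda_t\omega_T$ therefore turns $\nabla_v$ into $\nabla_v-P_{v,T}$, where $P_{v,T}=\lambda_tn_v(T)(y_v+E_v)$. We have
\begin{equation}\label{P}
\|P_{v,T}g\|+\|P_{v,T}^*g\|\le C\lambda(\|y_vg\|+\|g\|).
\end{equation}
Put
\[
Q_v(g)=\|\nabla_vg\|^2+\|g\|^2+\sum_{u\in N(v)\cap A}\|y_ug\|^2.
\]
By (A.1),
\begin{equation}\label{Qsum}
\sum_{v\in A}Q_v(g)\le C\sum_{v\in A}\big(\|\nabla_vg\|^2+\|y_vg\|^2+\|g\|^2\big).
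\end{equation}
We now estimate the four contributions to $\langle\partial_tg_T,g_T\rangle$. Constants written $C$ do not depend on $\lambda\le1$, while $C_\lambda$ may.

(i) The term with index $v$ in the first sum of \eqref{system} contributes
\[
-\big\langle\tfrac12(a_v^T+E)(\nabla_v-P_{v,T})g_T+(\gamma_v^T+E')g_T,\ (\nabla_v+P_{v,T}^*)g_T\big\rangle,
\]
where $\|E\|+\|E'\|\le C\delta^{1/2}$ by Lemma~\ref{l2}. The matrix $a_v^T$ is bounded and uniformly positive definite. Using \eqref{small}, \eqref{P} and Young's inequality, we bound the contribution by
\[
-c_1\|\nabla_vg_T\|^2+C\lambda^2\|y_vg_T\|^2+C\|g_T\|^2+C\delta^{1/2}Q_v(g_T),
\]
where $c_1>0$ depends only on $K$.

(ii) The time derivative of $\omega_T$ contributes
\[
-\frac\lambda2\sum_{v\in A}n_v(T)\big\langle(y_v+E_v)g_T,(y_v+E_v^*)g_T\big\rangle
\le\sum_{v\in A}\Big(-\frac\lambda4\|y_vg_T\|^2+C\|g_T\|^2\Big).
\]

(iii) We have $(\partial_t\Lambda_t)\Lambda_t^{-1}=2\sum_i\partial_i(1+t\partial_i)^{-1}$. So the time derivative of $\Lambda_t$ contributes at most
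\[
2\sum_{i=1}^M\|\partial_ig_T\|\,\|g_T\|\le\sum_{v\in A}\Big(\frac{c_1}2\|\nabla_vg_T\|^2+C\|g_T\|^2\Big).
\]

(iv) Let $v\in T$ and $T^-=T\setminus\{v\}$. The ratio of the two weights is
\[
h=\omega_T/\omega_{T^-}=\exp(-\lambda_t|y_{N(v)}|^2/2).
\]
The term $\cV_vu_{T^-}$ in \eqref{system} contributes
\[
-\delta^{-1/4}\Big\langle\tfrac12\Lambda_t\{h(a_v-a_v^0)\}\Lambda_t^{-1}(\nabla_v-P_{v,T^-})g_{T^-}
+\Lambda_t\{h\gamma_v\}\Lambda_t^{-1}g_{T^-},\ (\nabla_v+P_{v,T}^*)g_T\Big\rangle .
\]
The factor $h$ absorbs the linear growth in \eqref{small}. Hence $h(a_v-a_v^0)$, $h\gamma_v$ and their derivatives up to order $3qk$ are bounded by $C_\lambda\delta^{1/2}$. By Lemma~\ref{l2}, the contribution is at most
\[
C_\lambda\delta^{1/4}\{Q_v(g_T)+Q_v(g_{T^-})\}.
\]
When we sum over $T$ and $v\in T$, each term $Q_v(g_{T'})$ occurs once. It occurs with $T=T'$ if $v\in T'$, and with $T=T'\cup\{v\}$ otherwise.

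Adding (i)--(iv) and using \eqref{Qsum}, we obtain
\begin{align*}
\tfrac12\mathcal E'(t)\le\sum_{T\subset T_*}\sum_{v\in A}\Big\{&-\Big(\frac{c_1}2-C_\lambda\delta^{1/4}\Big)\|\nabla_vg_T\|^2\\
&-\Big(\frac\lambda4-C\lambda^2-C_\lambda\delta^{1/4}\Big)\|y_vg_T\|^2+C_\lambda\|g_T\|^2\Big\}.
\end{align*}
Fix $\lambda$ with $C\lambda\le1/8$. Then choose $\Delta_1$ so that both expressions in parentheses are positive for $\delta\le\Delta_1$. From now on $\lambda$ is a constant, and we have $\mathcal E'\le CM\mathcal E$.

\smallskip
\emph{Step 3: conclusion.} At time zero only $g_\emptyset$ is nonzero. The operator $(1+\partial_i)^{-1}$ is convolution with $e^{-s}1_{s>0}$, so it maps $L^1(\R)$ to $L^2(\R)$. Thus $\mathcal E(0)\le C^M$, uniformly in the smoothing, and $\mathcal E(1)\le e^{CM}$.

At time one, $\Lambda_1=\prod_i(1+\partial_i)$ and $\omega_{T_*}=\exp(\lambda|y|^2/2)$. Therefore
\[
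\|\exp(\lambda|y|^2/2)\,u_{T_*}\|_{\cH}\le\delta^{|T_*|/4}e^{CM}\le(C\delta^{1/4})^{|T_*|}.
\]
As the smoothing is removed, the laws of the systems $S\subset T_*$ converge weakly. The bound passes to the limit because balls in $\cH$ are weakly compact.
\end{proof}

We record two consequences. For $A\subset N(T)$, let $u_{T,A}$ be obtained from $u_T$ by integrating out the nodes in $N(T)\setminus A$.

The maps $g\mapsto e^{-\lambda s^2/2}g$ and $g\mapsto\int e^{-\lambda s^2/2}g\,ds$ are bounded from $H^1(\R)$ to $H^1(\R)$ and to $\R$, respectively. The norm of a tensor product of operators is the product of their norms. Hence
\begin{equation}\label{margH}
\|u_{T,A}\|_{\cH}\le(C\delta^{1/4})^{|T|}.
\end{equation}

Next, $|g(y)|\le\|g\|_{\cH}$, and $|g(y)-g(y')|\le|y-y'|^{1/2}\|g\|_{\cH}$ if $y$ and $y'$ differ in one coordinate. Both inequalities follow by tensorizing their one-dimensional versions. Integrating the Gaussian factor in Proposition~\ref{p1} then gives
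\begin{equation}\label{margL}
\int\|u_{T,A}\|_*\,dy_{A\setminus\{j\}}\le(C\delta^{1/4})^{|T|}.
\end{equation}
If $j\notin A$, the norm $\|\cdot\|_*$ is simply the absolute value.

\begin{proof}[Proof of Proposition~\ref{p2}]
Let $g=f^S_A$, a function of $M=q|A|$ variables. By \eqref{mobius} and \eqref{margH}, $\|g\|_{\cH}\le e^{CJ}$. Put $\Pi(\xi)=\prod_{i=1}^M(1+\xi_i^2)$. By the Cauchy--Schwarz inequality, the frequencies with $\Pi(\xi)>R$ contribute to the Fourier inversion formula for $g(y)$ at most
\[
C^M\|g\|_{\cH}\Big(\int_{\Pi>R}\Pi^{-1}d\xi\Big)^{1/2}
\le e^{CJ}\Big(R^{-1/4}\int\Pi^{-3/4}d\xi\Big)^{1/2}\le e^{C'J}R^{-1/8}.
\]
The remaining part of the inversion formula is the expectation of
\[
2^{-M}\,\Pi(\xi)\,1\{\Pi(\xi)\le R\}\cos\{\xi\cdot(Y_{A,1}-y)\},
\]
where $\xi$ has independent standard Cauchy coordinates and is independent of $Y$. This variable is bounded by $R$. It is $R^{3/2}$-Lipschitz in $Y_{A,1}$, because $|\xi|^2\le\Pi(\xi)$.

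To generate $Y_{A,1}$ we need only the $O(J)$ nodes in $N(S)\cup A$. Use the Euler scheme with $n_1$ steps, where $n_1$ is a multiple of $n_0$. The coefficients are $C$-Lipschitz in $y$. On each piece of the polygon, the coefficients of each node are $Cn_0$-Lipschitz in $t$. The usual Gronwall argument bounds the mean error of the scheme by $Cn_0(J/n_1)^{1/2}$.

Choose $R$, and then $n_1$, so that each of the two biases is at most $\tau'/3$. By Hoeffding's inequality, the average of $O\{R^2\tau'^{-2}\log(2/\alpha')\}$ independent copies has the required accuracy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
Since $\sum_{T\subset V}w^0(T)=Z^0(V)$, (L1) holds. We obtain (L2) by splitting the sum in \eqref{rho} according to whether $v\in T'$.

Suppose that $N(S)\cap N(S')=\emptyset$ and $S'\cap U_0=\emptyset$. In system $S\cup S'$, the nodes in $N(S)\cup\{j\}$, the nodes in $N(S')$ and the remaining nodes form three disjoint groups that evolve independently. Hence $Z^e(S\cup S')=Z^e(S)Z^0(S')$. Taking alternating sums gives
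\begin{equation}\label{factor}
w^e(T\cup T')=w^e(T)\,w^0(T')\qquad\text{if }N(T)\cap N(T')=\emptyset\text{ and }T'\cap U_0=\emptyset .
\end{equation}
If $U$ contains all neighbors of the nodes in $T$, then \eqref{factor} applies to every term of \eqref{rho}. This gives $\rho^e(T,U)=w^e(T)\rho^0(\emptyset,U)$, which is the exact form of (L3).

For a general $T\subset U$, group the terms of \eqref{rho} according to the union $\tilde T$ of those components of $T\cup T'$ that meet $T$. Let $S(\tilde T)$ be the set of nodes outside $U\cup\tilde T$ that have no neighbor in $\tilde T$. The rest of $T'$ is an arbitrary subset of $S(\tilde T)$. So \eqref{factor} gives
\[
\rho^e(T,U)=\sum_{\tilde T}w^e(\tilde T)\,\frac{Z^0(S(\tilde T))}{Z^0(V)},
\]
where the sum is over sets $\tilde T$ with $\tilde T\cap U=T$, all of whose components meet $T$.

The density of $y_O$ is $Z^0(V)\phi_O$, so the denominator cancels when we take expectations. Since $Z^0\ge0$,
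\[
\E\|\rho^e(T,U)\|_*\le\sum_{\tilde T}\int\|w^e(\tilde T)\|_*\,Z^0(S(\tilde T))\,\phi_O\,dy_O .
\]
The first factor in the integrand depends on $y_O$ only through $y_{O\cap N(\tilde T)}$. The second depends only on the nodes in $O\cap N(S(\tilde T))$, a disjoint set, and it has integral one against their Gaussian density. So the second factor drops out.

Furthermore, $w^e(\tilde T)\phi_{O\cap N(\tilde T)}$ is a marginal of $u_{\tilde T}$, multiplied by $\phi_j$ in the case $e=1$, $j\notin N(\tilde T)$. By \eqref{margL}, each integral is at most $C(C\delta^{1/4})^{|\tilde T|}$. This also holds for $\tilde T=\emptyset$. Lemma~\ref{l3} now gives
\[
\E\|\rho^e(T,U)\|_*\le C\sum_{t\ge|T|}(2^DC\delta^{1/4})^t .
\]
Choosing $\Delta\le\Delta_1$ with $2^DC\Delta^{1/4}\le\varepsilon$ proves \eqref{annealed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p4}]
Let $r$ and $\tilde r$ be two solutions. For $T,T'\subset U\in\cU$, put
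\[
G(T,T',U)=r^1(T,U)\,\tilde r^0(T',U)-\tilde r^1(T,U)\,r^0(T',U).
\]
By (L1), the difference between the two values is $\sum_{T,T'\subset U_0}G(T,T',U_0)$.

We expand this sum as follows. Suppose that $|U|<J$ and that some node $v\notin U$ has a neighbor in $T\cup T'$. Take the smallest such $v$, and apply (L2) to all four factors. This writes $G(T,T',U)$ as a sum of four terms $G(\cdot,\cdot,U\cup\{v\})$, in which $v$ is or is not added to $T$, and is or is not added to $T'$. Continue as long as possible. We end with at most $4^J$ terms, of two kinds.

In a term of the first kind, $U$ contains all neighbors of the nodes in $T\cup T'$. If (L3) held with $\tau=0$, both products in $G$ would equal
\[
\hat w^1(T)\,\hat w^0(T')\,r^0(\emptyset,U)\,\tilde r^0(\emptyset,U),
\]
and they would cancel. Each factor is bounded by $B$ and differs by at most $\tau$ from its exact form. Hence $|G|\le4B\tau+2\tau^2\le6B\tau$.

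In a term of the second kind, $|U|=J$. Every node of $U\setminus U_0$ has a neighbor in $T\cup T'$, so $J\le k+D(|T|+|T'|)$. By (L4), $|G|\le2B^2\varepsilon^{(J-k)/D}$.

The difference between the values is therefore at most
\[
4^J\big\{6B\tau+2B^2\varepsilon^{(J-k)/D}\big\}=6\cdot2^{-J}+2\varepsilon^{-k/D}\alpha^{-2}2^{-J},
\]
where the equality uses \eqref{tuning}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $j$, and let $y_O$ have density $f^V_O$. Consider three events.

The first is that the check in step 1 succeeds. By Lemma~\ref{l1}, it fails with probability at most $2^{DJ+1}\exp(CkJ-cC_2J)$. This is at most $\alpha$ if $C_2$ is large.

The second is that all weights computed in step 2 are within $\tau/B$ of the true ones. By construction, it fails with probability at most $\alpha$.

The third is that $\|\rho^e(T,U)\|_*\le B\varepsilon^{|T|}$ for all $e$, $T$ and $U$. By \eqref{annealed} and Markov's inequality, it fails with probability at most $C2^{(D+1)J+2}/B\le C'\alpha$.

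On the intersection of these events, $\rho$ solves (L1)--(L4) at the center of every cell. Indeed, its error in (L3) is at most $(\tau/B)|\rho^0(\emptyset,U)|\le\tau$. So all programs are feasible. By Proposition~\ref{p4}, the computed values are within $C\alpha^{-2}2^{-J}\le C\alpha^{q/2+1}$ of $f(y_j|y_O)$ at the centers.

The cube $Q$ has volume $2^q\alpha^{-q/2}$, and its cells have side at most $\alpha^{q+2}$. The $L^1$ distance from the unnormalized histogram to $f(\cdot|y_O)$ is thus at most
\[
C\alpha+C\alpha\,\|f(\cdot|y_O)\|_*+\Pp(Y_{j,1}\notin Q\mid y_O).
\]
By \eqref{annealed} with $U=U_0$, we have $\E\|f(\cdot|y_O)\|_*\le C$. By Lemma~\ref{l1}, $\Pp(Y_{j,1}\notin Q)\le C\alpha$. Normalization at most doubles the $L^1$ distance to a probability density. Outside the three events, the distance is at most $2$. Hence
\[
\E\int|\hat f(y_j|y_O)-f(y_j|y_O)|\,dy_j\le C\alpha .
\]

Now write $\prod_j\hat f-\prod_jf$ as a telescoping sum whose $j$th term has true factors before position $j$ and approximate factors after it. The approximate factors integrate to one. The left side of \eqref{tv} is therefore at most $Cd\alpha$, which is at most $\eta$ if $C_1$ is large.

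It remains to count operations. We have $J=O\{\log(d/\eta)\}$. The number of cells, the size of each program, $B$ and $1/\tau$ are thus polynomial in $d/\eta$. Each weight is a sum of at most $2^J$ marginals of the kind in Proposition~\ref{p2}, divided by $\phi_{O\cap N(T)}$. When the check in step 1 succeeds, this denominator is at least $e^{-CJ}$. So it suffices to compute the marginals with accuracy $e^{-C'J}$, and Proposition~\ref{p2} does this at polynomial cost.

Finally, we may round $B$ and $\tau$ to rationals within a factor of two, which changes only constants. The programs then have rational data of polynomial size, and are solved in polynomial time [Khachiyan (1979)].
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Finding the size of a maximum cut is NP-hard for graphs of maximum degree three [Yannakakis (1978)]. Take such a graph with $M$ edges and no isolated vertices. Let
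\[
\Omega=\max_{z}\sum_{\{u,v\}}(-z_uz_v),
\]
where the sum is over edges and the maximum is over signs $z_u=\pm1$. The integer $\Omega$ determines the size of a maximum cut.

Fix a smooth function $\chi:\R\to[-1,1]$ with $\chi(s)=\mathrm{sign}(s)$ for $|s|\ge1$. Introduce one node with zero drift for each vertex. Introduce one node with drift $-\chi(x_u)\chi(x_v)$ for each edge $\{u,v\}$. All volatilities equal one, and $M\le d\le3M$. Let $x$ be $0$ at the vertex nodes and $R=M^3$ at the edge nodes.

Conditionally on the vertex paths, the edge nodes at time $\delta$ are independent. They are normal with variance $\delta$ and means $I_{uv}=-\int_0^\delta\chi(X_{u,t})\chi(X_{v,t})\,dt$. Hence
\[
\Gamma:=\log f_X(x|0,\delta)+\frac d2\log(2\pi\delta)+\frac{MR^2}{2\delta}
=\log\E\exp\Big(\frac R\delta\sum I_{uv}-\frac1{2\delta}\sum I_{uv}^2\Big),
\]
where the vertex paths are independent Brownian bridges from $0$ to $0$. By multilinearity, $\sum I_{uv}\le\delta\Omega$. So $\Gamma\le R\Omega$.

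For the lower bound, fix optimal signs $z_u$ and put $\kappa=1/(16M)$. Consider the piecewise linear path that vanishes at $0$ and $\delta$ and equals $2z_u$ on $[\kappa\delta,(1-\kappa)\delta]$. By the Cameron--Martin formula, the bridge at $u$ stays within distance one of this path with probability at least $\exp(-C_\delta M)$. If this happens for all vertices, then $\sum I_{uv}\ge\delta(\Omega-4\kappa M)$. Also $\sum I_{uv}^2\le M\delta^2$. Thus
\[
R(\Omega-1/4)-C_\delta M^2\le\Gamma\le R\Omega,
\]
for a larger $C_\delta$. For large $M$, an approximation of $\Gamma$ within $1$ determines $\Omega$ by rounding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Regard $L_n(\theta)$ and $\hat L_n(\theta)$ as densities of $(X_\delta,\dots,X_{n\delta})$. Telescoping over the $n$ transitions, as in the proof of Theorem~\ref{t1}, gives
\[
\E\int|\hat L_n(\theta)-L_n(\theta)|\le n\eta\qquad\text{for every }\theta .
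\]
It follows that $\E_{\theta_0}\{|\hat L_n(\theta)-L_n(\theta)|/L_n(\theta_0)\}\le n\eta$. By Markov's inequality and a union bound, the probability in (a) is at most $|\cG|n\eta/\zeta=\zeta$.

For (b), let $\pi$ be the prior. At given data, multiply the $L^1$ distance between the two posteriors by the marginal density $\sum_\theta\pi(\theta)L_n(\theta)$. The product is at most $2\sum_\theta\pi(\theta)|\hat L_n(\theta)-L_n(\theta)|$. Integrating over the data gives the bound $2n\eta\le2\zeta^2$.

The statement on the cost follows from Theorem~\ref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $\theta_n'$ be a point of $\cG_n$ closest to $\hat\theta_n$. Then $|H_n(\theta_n'-\hat\theta_n)|\le(nd)^{-1}$, so (A.3)(i) gives $L_n(\theta_n')/L_n(\hat\theta_n)\stackrel p\to1$.

By Theorem~\ref{t3}(a), with probability at least $1-1/n$,
\[
L_n(\hat\theta_n)\ge L_n(\tilde\theta_n)\ge L_n(\theta_n')-\frac2nL_n(\theta_0)\ge L_n(\theta_n')-\frac2nL_n(\hat\theta_n).
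\]
Hence $L_n(\tilde\theta_n)/L_n(\hat\theta_n)\stackrel p\to1$. A second use of (A.3)(i) gives $H_n(\tilde\theta_n-\hat\theta_n)\stackrel p\to0$.

The bound on the cost follows from Theorem~\ref{t3} and (A.3)(ii), since $|\cG_n|$ is polynomial in $nd$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A\"{\i}t-Sahalia, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: A closed-form approximation approach. \emph{Econometrica} \textbf{70} 223--262.

A\"{\i}t-Sahalia, Y. (2008). Closed-form likelihood expansions for multivariate diffusions. \emph{Ann. Statist.} \textbf{36} 906--937.

Barvinok, A. (2016). \emph{Combinatorics and Complexity of Partition Functions}. Springer, Cham.

Beskos, A., Papaspiliopoulos, O. and Roberts, G. (2009). Monte Carlo maximum likelihood estimation for discretely observed diffusion processes. \emph{Ann. Statist.} \textbf{37} 223--245.

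Blanchet, J., Jin, J. and Liu, H. (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

Chang, J. and Chen, S. X. (2011). On the approximate maximum likelihood estimation for diffusion processes. \emph{Ann. Statist.} \textbf{39} 2820--2851.

Conforti, G. (2018). Fluctuations of bridges, reciprocal characteristics and concentration of measure. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} 1432--1463.

Davies, E. B. (1987). Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} \textbf{109} 319--333.

Delyon, B. and Hu, Y. (2006). Simulation of conditioned diffusion and application to parameter estimation. \emph{Stochastic Process. Appl.} \textbf{116} 1660--1675.

Dereudre, D. and R{\oe}lly, S. (2005). Propagation of Gibbsianness for infinite-dimensional gradient Brownian diffusions. \emph{J. Stat. Phys.} \textbf{121} 511--551.

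D\~ung, D., Temlyakov, V. and Ullrich, T. (2018). \emph{Hyperbolic Cross Approximation}. Birkh\"auser, Cham.

Durham, G. B. and Gallant, A. R. (2002). Numerical techniques for maximum likelihood estimation of continuous-time diffusion processes. \emph{J. Bus. Econom. Statist.} \textbf{20} 297--338.

Helmuth, T., Perkins, W. and Regts, G. (2020). Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields} \textbf{176} 851--895.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} \textbf{24} 211--229.

Khachiyan, L. G. (1979). A polynomial algorithm in linear programming. \emph{Soviet Math. Dokl.} \textbf{20} 191--194.

Li, C. (2013). Maximum-likelihood estimation for diffusion processes via closed-form density expansions. \emph{Ann. Statist.} \textbf{41} 1350--1380.

Moitra, A. (2019). Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM} \textbf{66}, Art. 10.

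Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

Patel, V. and Regts, G. (2017). Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} \textbf{46} 1893--1919.

Pedersen, A. R. (1995). A new approach to maximum likelihood estimation for stochastic differential equations based on discrete observations. \emph{Scand. J. Statist.} \textbf{22} 55--71.

Rebeschini, P. and van Handel, R. (2015). Can local particle filters beat the curse of dimensionality? \emph{Ann. Appl. Probab.} \textbf{25} 2809--2866.

Redig, F., R{\oe}lly, S. and Ruszel, W. (2010). Short-time Gibbsianness for infinite-dimensional diffusions with space-time interaction. \emph{J. Stat. Phys.} \textbf{138} 1124--1144.

Schauer, M., van der Meulen, F. and van Zanten, H. (2017). Guided proposals for simulating multi-dimensional diffusion bridges. \emph{Bernoulli} \textbf{23} 2917--2950.

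Uchida, M. and Yoshida, N. (2012). Adaptive estimation of an ergodic diffusion process based on sampled data. \emph{Stochastic Process. Appl.} \textbf{122} 2885--2924.

van den Berg, J. (1993). A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} \textbf{152} 161--166.

Wild, D. S. and Alhambra, \'A. M. (2023). Classical simulation of short-time quantum dynamics. \emph{PRX Quantum} \textbf{4} 020340.

Yang, N., Chen, N. and Wan, X. (2019). A new delta expansion for multivariate diffusions via the It\^o--Taylor expansion. \emph{J. Econometrics} \textbf{209} 256--288.

Yannakakis, M. (1978). Node- and edge-deletion NP-complete problems. In \emph{Proc. 10th ACM Symposium on Theory of Computing} 253--264.

Yserentant, H. (2004). On the regularity of the electronic Schr\"odinger equation in Hilbert spaces of mixed derivatives. \emph{Numer. Math.} \textbf{98} 731--759.

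\endgroup
\end{document}
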